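\documentclass{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\epsilon}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\St{\mathrm{St}}
\def\la{\langle}
\def\ra{\rangle}
\def\rb{\bar\rho}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Failure of the H Theorem for the Enskog Equation]{Failure of the H Theorem and Perpetual Motion\\ for the Enskog Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has remained undecided whether the kinetic equation for dense gases proposed by Enskog in 1922 satisfies an H Theorem. We prove that it does not, whatever the form of the H function, unless the collision factor $Y$ is constant. At every density where $Y'\neq0$, however low, an arbitrarily weak potential, switched on and then off, takes the thermally isolated gas from a uniform Maxwellian to a colder one. More generally, this happens near a stable uniform state for every smooth density-dependent collision factor whose mean force on plane symmetric densities does not derive from a free energy. At higher densities no potential is needed. We construct stationary solutions which are not local Maxwellians and carry permanent vortices; for the Carnahan--Starling factor they exist at all but countably many packing fractions above $2/5$. Near a pole of $Y$, we construct time-periodic solutions with zero total momentum.
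\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the second law of thermodynamics in the kinetic theory of dense gases. Enskog \cite{Enskog} changed Boltzmann's collision integral in two ways: the centers of colliding spheres are one diameter apart, and the collision rate is multiplied by a function $Y$ of the density at the point of contact (see chapter 16 of \cite{CC}). The function $Y$ encodes the equation of state. The resulting model, called the original or standard Enskog equation, is still in wide use.

Charles, Chen and Golse \cite{CCG} proved local conservation laws for a general class of such delocalized collision integrals. Their entropy inequality is restricted to kernels independent of the density, and they point out that no H Theorem is known in general. The question is an old one. H Theorems are available for constant $Y$ \cite{AC}, for the revised equation of van Beijeren and Ernst \cite{vBE,Resibois,Piasecki}, and for other nonlocal factors designed for this purpose \cite{BB18,TT25,TT26}. None of them covers Enskog's own equation.

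That equation has known defects. Its extension to mixtures conflicts with Onsager's relations \cite{BGP,vBE}, and it does not reproduce the Gibbs state of hard spheres in an external field \cite{vB}. Recently Takata, Sakata, Takahashi and Hattori \cite{TSTH} observed numerically that the free energy of the model in \cite{TT25} need not decrease along its solutions. These facts rule out particular H functions. They leave open the possibility that the equation has an entropy of its own.

We exclude this possibility by constructing solutions with which no entropy is compatible: a cycle which turns the heat of a single gas into work, stationary flows which viscosity does not stop, and undamped waves. To the best of our knowledge, no solution of any of these kinds was known.

Section \ref{sec:Models} presents the models, and section \ref{sec:Force} recalls the mechanism behind the known H Theorems. Our results are stated in section \ref{sec:Main}: Theorems \ref{T-Cycle} and \ref{T-Pointwise} concern a gas in a potential, and Theorems \ref{T-Steady} and \ref{T-Periodic} an isolated gas. Their consequences for entropy are drawn in section \ref{sec:Appli}. Section \ref{sec:Tools} contains the estimates common to the proofs, which are given in sections \ref{sec:ProofCycle} and \ref{sec:ProofIsol}.

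\section{The Enskog Equation and its Collision Factors}\label{sec:Models}

The molecular diameter, the molecular mass and Boltzmann's constant are set to $1$. In a potential $V(t,x)$, the distribution function $f(t,x,v)$ satisfies
\begin{equation}\label{Ensk}
(\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_v)f=\St[f]\,,\qquad x,v\in\R^3\,,
\end{equation}
where
\[
\begin{aligned}
\St[f](x,v):=\iint_{\R^3\times\mathbf S^2}\big(&\chi(x,x-n)f(x,v')f(x-n,w')\\
&-\chi(x,x+n)f(x,v)f(x+n,w)\big)(v-w|n)_+\,dwdn\,.
\end{aligned}
\]
Here $(v|n)=v\cdot n$, while $v'=v-(v-w|n)n$ and $w'=w+(v-w|n)n$. The collision factor $\chi=\chi[\rho](x,y)>0$ is a functional of the density $\rho=\int fdv$. It is symmetric in $x,y$ and commutes with the isometries of $\R^3$. This is the hard sphere case of the setting in section 3.1 of \cite{CCG}. The collision integral conserves mass locally, and momentum and energy globally (Proposition 3.1 in \cite{CCG}, whose proof applies on a torus).

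\smallskip
\noindent\underline{(1) Enskog's factor} is
\begin{equation}\label{Mid}
\chi(x,y)=Y\big(\rho(\tfrac{x+y}2)\big)\,,
\end{equation}
where $Y$ is smooth and positive on $[0,\rho_*)$, with $\rho_*\le\infty$. The pressure at temperature $\theta$ is $\rho\theta(1+\frac{2\pi}3\rho Y(\rho))$. The third virial coefficient of hard spheres requires $Y'(0)=\frac{5\pi}{12}$. The usual choice is the Carnahan--Starling factor \cite{CS}, expressed in terms of the packing fraction $\eta$:
\begin{equation}\label{CS}
Y=\frac{1-\eta/2}{(1-\eta)^3}\,,\qquad\eta=\tfrac\pi6\rho\,.
\end{equation}

\noindent\underline{(2) Pointwise factors} are those of the form
\begin{equation}\label{Pt}
\chi(x,y)=\mathcal Y\big(\rho(x),\rho(\tfrac{x+y}2),\rho(y)\big)\,,
\end{equation}
with $\mathcal Y$ smooth and positive on $[0,\rho_*)^3$, and symmetric in its outer arguments. We then set $Y(\rho):=\mathcal Y(\rho,\rho,\rho)$. This class contains \eqref{Mid}, and also the factors depending on $\rho(x),\rho(y)$ in section 1 of \cite{CCG}.

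\smallskip
A \textit{classical solution} is a nonnegative $C^1$ solution of \eqref{Ensk}, periodic in $x$, which is bounded by a Gaussian in $v$ together with its first derivatives. Our solutions depend on one or two space variables only. We denote averages by $\fint$, and set
\[
M_\theta(v):=(2\pi\theta)^{-3/2}e^{-|v|^2/2\theta}\,,\qquad M:=M_1\,.
\]

\section{The Mean Force and the Known H Theorems}\label{sec:Force}

Fix a mean density $\rb$, write $\rho=\rb(1+r)$, and set
\[
G[r](x):=\int_{\mathbf S^2}n\,\chi(x,x+n)\rho(x+n)dn\,,\qquad F[r]:=\nabla\ln(1+r)+G[r]\,.
\]
Changing $n$ into $-n$ in the gain term shows that
\begin{equation}\label{StMaxw}
v\cdot\nabla_x(\rho M_\theta)-\St[\rho M_\theta]=\rho M_\theta\,v\cdot F[r]\,.
\end{equation}
Thus $-\theta G[r]$ is the mean force exerted by collisions in a gas at rest. For any potential $V$, the usual symmetrization and the inequality $\ln z\le z-1$ give
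\begin{equation}\label{HIneq}
\frac d{dt}\fint\!\!\int f\ln f\,dvdx\le-\fint G[r]\cdot\Big(\int vfdv\Big)dx\,.
\end{equation}
If $G$ is the gradient in $x$ of the functional derivative of a free energy, the right-hand side is a time derivative, by the continuity equation. This is the mechanism of the H Theorems quoted in the introduction. We shall see that it is also necessary.

Consider densities depending on $x=x_1\in\R/\ell\Z$ only. We say that $\chi$ is \textit{regular} at $\rb$ if, for each $s\ge2$, the map $r\mapsto\chi[\rb(1+r)](\cdot,\cdot+n)$ is smooth from a neighborhood of $0$ in $H^s$ to $L^\infty(\mathbf S^2;H^s)$. Pointwise factors are regular. By symmetry $F[r]$ is parallel to the first axis, and we regard it as a scalar. If $r$ is even, then $F[r]$ is odd, so that
\[
F[r]=\partial_x\mu[r]\quad\text{for a unique periodic $\mu[r]$ with mean zero.}
\]

\begin{definition}
A regular factor is \emph{variational} at $(\rb,\ell)$ if, for some $s\ge2$, there is a $C^1$ functional $\Psi$, defined near $0$ in the space of even $H^s$ functions with mean zero, such that $d\Psi[r]\tilde r=\fint\mu[r]\tilde r\,dx$.
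\end{definition}

In that case \eqref{HIneq} shows that $\fint(\int f\ln fdv-\rho\ln\rho)dx+\rb\Psi[r]$ is nonincreasing as long as $r$ stays in the domain of $\Psi$.

By the symmetries of $\chi$, the linear part of $F$ at $r=0$ is $\nabla\Lambda r$, where $\Lambda$ is a real Fourier multiplier $\Lambda(|k|)$ tending to $1$ at infinity. For pointwise factors we also need the quadratic part. Set
\[
\varphi(\xi):=\frac{\sin\xi-\xi\cos\xi}{\xi^3}\,,\qquad\psi(k):=\varphi(|k|)k\,,\qquad\text{so that }\fint_{\mathbf S^2}ne^{ik\cdot n}dn=i\psi(k)\,.
\]
Let $Z(\rho_1,\rho_2,\rho_3):=4\pi\rho_3\mathcal Y(\rho_1,\rho_2,\rho_3)$. Let $Z_i:=\rb\,\partial_iZ$ and $Z_{ij}:=\rb^2\partial_i\partial_jZ$, evaluated at $(\rb,\rb,\rb)$. For $r=\sum r_pe^{ip\cdot x}$, in any number of space variables, Taylor's formula gives
\begin{equation}\label{Taylor}
F[r]=\nabla\Lambda r+F_2[r]+O(r^3)\,,\qquad F_2[r]=\tfrac i2\sum_{p,q}\mathcal N(p,q)r_pr_qe^{i(p+q)\cdot x}\,,
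\end{equation}
with $\Lambda(\xi)=1+Z_3\varphi(\xi)+\frac12Z_2\varphi(\frac\xi2)$ and
\begin{equation}\label{DefN}
\begin{aligned}
\mathcal N(p,q)={}&-(p+q)+Z_{33}\psi(p+q)+Z_{22}\psi(\tfrac{p+q}2)+Z_{13}\big(\psi(p)+\psi(q)\big)\\
&+Z_{12}\big(\psi(\tfrac p2)+\psi(\tfrac q2)\big)+Z_{23}\big(\psi(\tfrac p2+q)+\psi(p+\tfrac q2)\big)\,.
\end{aligned}
\end{equation}
For Enskog's factor, set $Y_j:=4\pi\rb^{\,j+1}Y^{(j)}(\rb)$. Then
\begin{equation}\label{MidCoef}
\Lambda(\xi)=1+Y_0\varphi(\xi)+\tfrac12Y_1\varphi(\tfrac\xi2)\,,\qquad Z_{22}=Y_2\,,\qquad Z_{23}=Y_1\,,
\end{equation}
and $Z_{33}=Z_{13}=Z_{12}=0$.

\section{Main Results: Perpetual Motion in an Enskog Gas}\label{sec:Main}

\subsection{A Gas in a Weak Potential}

In Planck's formulation, the second law says that no cyclic variation of external forces can lower the energy of a thermally isolated body initially in equilibrium. Near a stable uniform state, this fails for every factor which is not variational.

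\begin{theorem}\label{T-Cycle}
Let $\chi$ be regular at $\rb$, and let $\ell>0$ be such that $\Lambda(2\pi j/\ell)>0$ for all integers $j\ge1$. Assume that $\chi$ is not variational at $(\rb,\ell)$. For each integer $p\ge1$ there is $\theta_*<1$ with the following property.

For every $\delta>0$ there are $T>0$, a potential $V(t,x_1)$ supported in $0<t<T$, and a global classical solution $f(t,x_1,v)$ of \eqref{Ensk}, both $\ell$-periodic in $x_1$, such that $\|V(t)\|_{C^p}+\|\rho(t)-\rb\|_{C^p}\le\delta$ for all $t$, and
\[
f(0)=\rb M_1\,,\qquad\lim_{t\to\infty}f(t)=\rb M_\theta\quad\text{with }\theta\le\theta_*\,.
\]
The convergence is exponentially fast in the norm
\begin{equation}\label{Norm}
\sum_{|\alpha|\le p}\sup_{x,v}e^{|v|^2/5}|\partial_{x,v}^\alpha f|\,.
\end{equation}
\end{theorem}

The gas delivers the work $\frac32\rb(1-\theta)$ per unit volume, and this amount is bounded below independently of $\delta$. By the scaling invariance of \eqref{Ensk}, a similar process starts from $\rb M_\theta$, and so on.

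\begin{theorem}\label{T-Pointwise}
Let $0<\rb<\rho_*$. Assume either that $\chi$ is Enskog's factor \eqref{Mid} with $Y'(\rb)\ne0$, or that $\chi$ is a pointwise factor \eqref{Pt} with $3Y'(\rb)+\rb Y''(\rb)\ne0$. Then $\chi$ is not variational at $(\rb,\ell)$, except possibly for a bounded countable set of $\ell$. Hence the conclusion of Theorem \ref{T-Cycle} holds for some $\ell$. If $\rb$ is small, it holds for all large $\ell$.
\end{theorem}

\subsection{An Isolated Gas}

In the next two theorems $V=0$ and $\chi$ is Enskog's factor. The solutions are periodic in $(x_1,x_2)$ with respect to a lattice depending on $\eps$. They have mean density $\rb$ and zero total momentum, and they tend to $\rb M$ as $\eps\to0$.

\begin{theorem}\label{T-Steady}
Assume that $Y'>0$ on $(0,\rho_*)$. For all but countably many $\rb$ such that $\min\Lambda<0$, equation \eqref{Ensk} has a family $(f_\eps)_{0<\eps<\eps_0}$ of stationary classical solutions which are not local Maxwellians, and for which
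\[
\mathrm{curl}_x\int_{\R^3}vf_\eps\,dv\not\equiv0\,.
\]
\end{theorem}

By \eqref{MidCoef}, $\Lambda(4\pi)<0$ as soon as
\[
\rb Y(\rb)+2\rb^2Y'(\rb)>4\pi\,.
\]
Thus the theorem applies to every $Y$ with $Y'>0$ and $\rho Y(\rho)$ unbounded. For \eqref{CS}, the left-hand side increases with $\eta$, and equals $40/\pi>4\pi$ at $\eta=2/5$. This packing fraction is below the freezing point $\eta\simeq0.49$ of hard spheres.

\begin{theorem}\label{T-Periodic}
Assume that $\rho_*<\infty$, that $Y$ is analytic on $(0,\rho_*)$, and that
\begin{equation}\label{Pole}
Y\to\infty\,,\qquad Y'/Y\to\infty\,,\qquad YY''/Y'^2=O(1)\qquad\text{as }\rho\to\rho_*\,.
\end{equation}
For all but countably many $\rb$ in some interval $(\rho_1,\rho_*)$, equation \eqref{Ensk} has a family $(f_\eps)_{0<\eps<\eps_0}$ of classical solutions which are $2\pi/\eps$-periodic in time. They are traveling waves, their densities are not constant in time, and they are not local Maxwellians.
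\end{theorem}

Condition \eqref{Pole} holds whenever $Y$ has a pole at $\rho_*$. This covers \eqref{CS} and the van der Waals factor $Y=(1-\frac{2\pi}3\rho)^{-1}$.

\section{Applications to the Existence of an Entropy}\label{sec:Appli}

Call \textit{H function} at $(\rb,\ell)$ any real functional $\mathbf H$ on $\ell$-periodic distribution functions of mean density $\rb$ such that
\begin{itemize}
\item[(H1)] $\mathbf H$ is nonincreasing along classical solutions of \eqref{Ensk}, for every potential;
\item[(H2)] $\mathbf H$ is lower semicontinuous at each $\rb M_\theta$ for one of the norms \eqref{Norm};
\item[(H3)] $\theta\mapsto\mathbf H[\rb M_\theta]$ is strictly decreasing.
\end{itemize}
The last property says that the equilibrium entropy increases with the temperature. Nothing is assumed on the form of $\mathbf H$.

\begin{corollary}
Equation \eqref{Ensk} with Enskog's factor has an H function for all $\rb$ and $\ell$ if and only if $Y$ is constant. For a pointwise factor with $Y'(0)\ne0$, there is no H function when $\rb$ is small and $\ell$ is large (depending on $\rb$).
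\end{corollary}

\begin{proof}
For constant $Y$, inequality \eqref{HIneq} gives the known H function \cite{AC,CCG}
\[
\fint\!\!\int f\ln f\,dvdx+\tfrac12Y\fint\rho(x)\int_{|z|<1}\rho(x+z)dzdx\,.
\]
In the other cases Theorem \ref{T-Pointwise} applies. Then (H1) and (H2) give $\mathbf H[\rb M_\theta]\le\mathbf H[\rb M_1]$ for some $\theta<1$, which contradicts (H3).
\end{proof}

In particular, no pointwise factor has both an H Theorem and the correct third virial coefficient. At higher densities, the potential and assumptions (H2)--(H3) can be dropped. The following is immediate from Theorems \ref{T-Steady} and \ref{T-Periodic}.

\begin{corollary}
Let $V=0$. At the densities and on the tori of Theorem \ref{T-Steady}, no real functional decreases strictly along every classical solution which is not a local Maxwellian. At those of Theorem \ref{T-Periodic}, no real functional decreases strictly along every nonstationary classical solution with zero total momentum.
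\end{corollary}

A local entropy inequality integrates to a global one. These corollaries therefore also forbid an extension of the local H Theorem of \cite{CCG} to Enskog's factor.

\section{The Enskog Equation near a Uniform Maxwellian}\label{sec:Tools}

In this section $x$ varies in a torus of dimension $1$ (with $\chi$ regular) or $2$ (with $\chi$ pointwise), and $s\ge4$ is an integer. Set
\[
\la h\ra:=\int hMdv\,,\qquad|h|_0^2:=\la|h|^2\ra\,,\qquad|h|_\pm^2:=\la(1+|v|)^{\pm1}|h|^2\ra\,,
\]
and, for $\iota\in\{-,0,+\}$,
\[
\|h\|_\iota^2:=\sum_{|\alpha|+|\beta|\le s}\fint|\partial_x^\alpha\partial_v^\beta h|_\iota^2dx\,.
\]
The corresponding spaces are $L^2_\iota$ and $X_\iota=X^s_\iota$. The Gaussian inequality $|vh|_0\le C(|h|_0+|\nabla_vh|_0)$ and Sobolev's embedding give
\begin{equation}\label{Embed}
X^s_-\subset X^{s-1}_+\,,\qquad M^{1/2}X_0^s\subset H^s\subset C_b^{s-3}\,.
\end{equation}
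The embedding $X_0^s\subset X_0^{s-1}$ is compact, as the Fourier--Hermite expansion shows. The \textit{collision invariants} are the linear combinations of $1,v_1,v_2,v_3,|v|^2$. We denote by $\Pi h$ the orthogonal projection of $\fint h\,dx$ on them in $L^2_0$.

\subsection{The Nonlinear Terms}

For a weight $a(x,n)$, let $\Gamma_a:=\Gamma_a^+-\Gamma_a^-$, where
\[
\begin{aligned}
\Gamma_a^+(g,h)&:=\iint a(x,-n)g(x,v')h(x-n,w')(v-w|n)_+M(w)dwdn\,,\\
\Gamma_a^-(g,h)&:=\iint a(x,n)g(x,v)h(x+n,w)(v-w|n)_+M(w)dwdn\,.
\end{aligned}
\]
The next estimate is classical for the Boltzmann equation \cite{GPS,Guo}.

\begin{lemma}\label{L-Bilin}
$\|\Gamma_a(g,h)\|_-\le C\sup_n\|a(\cdot,n)\|_{H^s}\big(\|g\|_+\|h\|_0+\|g\|_0\|h\|_+\big)$.
\end{lemma}

\begin{proof}
Fix $n$ and a polynomial $P$. The map $(v,w)\mapsto(v',w')$ preserves the measure $|v-w|M(v)M(w)dvdw$. Hence, by the Cauchy--Schwarz inequality,
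\begin{equation}\label{Trilin}
\iint|g(v')h(w')u(v)P(w)|\,|v-w|M(v)M(w)dvdw\le C\big(|g|_+|h|_0+|g|_0|h|_+\big)|u|_+\,.
\end{equation}
The same holds with $g(v)h(w)$ in place of $g(v')h(w')$. After the substitution $w=v+z$, a derivative in $v$ falls on $g$, on $h$, or on $M(w)$, and in the last case it produces a polynomial $P(w)$. Derivatives in $x$ fall on $a$, $g$ or $h$. Apply \eqref{Trilin} to each term of Leibniz's formula. Among $a,g,h$, estimate the factor with most derivatives in $L^2_x$. The other two carry at most $s/2\le s-2$ derivatives, and are estimated in $L^\infty_x$. Translations in $x$ preserve these norms. Finally integrate in $n$.
\end{proof}

Write $f=\rb M(1+h)$ and $h=r+g$ with $r=\la h\ra$. Let $a(x,n):=\rb\chi[\rb(1+r)](x,x+n)$, and let the constant $\bar a>0$ be its value for $r=0$. Equation \eqref{Ensk} becomes
\begin{equation}\label{Eqh}
\partial_th+\mathcal E(h)=\nabla_xV\cdot(\nabla_v-v)(1+h)\,,\qquad\mathcal E(h):=v\cdot\nabla_xh-\Gamma_a(1+h,1+h)\,.
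\end{equation}
By \eqref{StMaxw}, $\mathcal E(h)=Ah+R(h)$, where
\[
Ah:=v\cdot\nabla_x(g+\Lambda r)+Lg\,,\qquad Lg:=-\Gamma_{\bar a}(1,g)-\Gamma_{\bar a}(g,1)\,,
\]
and
\begin{equation}\label{DefR}
\begin{aligned}
R(h):={}&v\cdot\big((1+r)F[r]-\nabla\Lambda r\big)-\Gamma_{a-\bar a}(1,g)-\Gamma_{a-\bar a}(g,1)\\
&-\Gamma_a(r,g)-\Gamma_a(g,r)-\Gamma_a(g,g)\,.
\end{aligned}
\end{equation}
The term $\nabla r$ cancels in $(1+r)F[r]-\nabla\Lambda r$. This expression is thus a smooth map from a neighborhood of $0$ in $H^s$ to $H^s$, vanishing to second order at $0$. Hence $R(0)=0$, and Lemma \ref{L-Bilin} gives, for $\|h\|_0$ and $\|\tilde h\|_0$ small,
\begin{equation}\label{LipR}
\|R(h)-R(\tilde h)\|_-\le C(\|h\|_0+\|\tilde h\|_0)\|h-\tilde h\|_++C(\|h\|_++\|\tilde h\|_+)\|h-\tilde h\|_0\,.
\end{equation}
The conservation laws hold for $\mathcal E$ and therefore for its linear part. Thus
\begin{equation}\label{Cons}
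\Pi Ah=\Pi R(h)=0\,,\qquad\la Lg\ra=\la R(h)\ra=0\,.
\end{equation}

\subsection{The Linearized Operator}

On the Fourier mode $e^{ik\cdot x}$, the operator $L$ acts as
\[
L_kg=-\bar a\iint\big(g(v')+e^{-ik\cdot n}g(w')-g(v)-e^{ik\cdot n}g(w)\big)(v-w|n)_+M(w)dwdn\,,
\]
and $A$ acts as
\[
A_kh=B_k(g+\Lambda(|k|)r)\,,\qquad\text{where }B_ku:=i(v\cdot k)u+L_k(u-\la u\ra)\,.
\]
By \eqref{Trilin}, $L_k:L^2_+\to L^2_-$ is bounded uniformly in $k$, and Lipschitz continuous in $k$.

We use three classical facts on hard spheres (sections 3.1 and 7.2 of \cite{CIP}). First, the collision frequency $\nu(v):=\Gamma^-_{\bar a}(1,1)$ is comparable to $1+|v|$. Second, the two gain operators coincide,
\[
Kg:=\bar a\iint g(v')(v-w|n)_+M(w)dwdn=\bar a\iint g(w')(v-w|n)_+M(w)dwdn\,,
\]
and $K$ is compact on $L^2_0$. Third, if $g(v')+g(w')=g(v)+g(w)$ a.e., then $g$ is a collision invariant.

Let $d\mathfrak m:=\bar a(v-w|n)_+M(v)M(w)dvdwdn$. Let $\varpi$ be the standard Gaussian measure on $\R$, and let $g_n(\sigma)$ be the Gaussian average of $g$ on the plane $v\cdot n=\sigma$. Set
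\[
Jg(n,\sigma):=\Big(\bar a\int(\sigma-\tau)_+d\varpi(\tau)\Big)^{1/2}g_n(\sigma)\,.
\]
The vector $w'$ has the normal component of $v$ and the tangential component of $w$. Hence, for each $n$,
\begin{equation}\label{Factor}
\bar a\iint g(w')\bar u(v)(v-w|n)_+M(v)M(w)dvdw=\int Jg(n,\sigma)\overline{Ju(n,\sigma)}d\varpi(\sigma)\,.
\end{equation}
Integrating in $n$ gives $J^*J=K$, so that $J:L^2_0\to L^2(dn\,d\varpi)$ is compact.

\begin{lemma}\label{L-Coer}
Let $k_0>0$. There are $c_0,C>0$ such that
\begin{equation}\label{Coer}
\Re\la\bar gL_kg\ra\ge c_0|g|_+^2
\end{equation}
if $|k|\ge k_0$ and $\la g\ra=0$, or if $k=0$ and $g$ is orthogonal to the collision invariants. For the same $k$, for $1\le|\beta|\le s$, and for every polynomial $u(v)$,
\begin{equation}\label{Gard}
\Re\la\partial^\beta\bar u\,\partial^\beta B_ku\ra\ge c_0|\partial^\beta u|_+^2-C(1+|k|^2)\sum_{|\beta'|<|\beta|}|\partial^{\beta'}u|_+^2\,.
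\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1.} The measure $\mathfrak m$ is invariant under $(v,w,n)\mapsto(v',w',-n)$ and under $(v,w,n)\mapsto(w,v,-n)$. With $S:=g(v)+e^{ik\cdot n}g(w)$ and $S':=g(v')+e^{ik\cdot n}g(w')$, this gives
\[
\Re\la\bar gL_kg\ra=-\tfrac12\Re\int S\,\overline{(S'-S)}\,d\mathfrak m=\tfrac14\int|S'-S|^2d\mathfrak m+\tfrac14\int(|S|^2-|S'|^2)d\mathfrak m\,.
\]
The last integral equals $\bar a\int|S|^2(v-w|n)M(v)M(w)dvdwdn$. There, the terms containing $|g(v)|^2$ and $|g(w)|^2$ are odd in $n$, and the cross term vanishes since $\la g\ra=0$. Therefore
\begin{equation}\label{Dirich}
\Re\la\bar gL_kg\ra=\tfrac14\int\big|g(v')-g(v)+e^{ik\cdot n}(g(w')-g(w))\big|^2d\mathfrak m\,.
\end{equation}
Suppose that this vanishes. If $k=0$, then $g$ is a collision invariant, so $g=0$. If $k\ne0$, the first invariance shows that the integrand also vanishes with $-k$ in place of $k$, so that $g(w')=g(w)$ a.e. For fixed $w$, the law of $w'$ is equivalent to Lebesgue measure. Hence $g$ is constant, and $g=0$. The same conclusion holds for $L_\infty:=\nu-K$, whose quadratic form is $\frac12\int|g(w')-g(w)|^2d\mathfrak m$.

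\smallskip\noindent
\underline{Step 2.} By \eqref{Factor}, $L_k=\nu-K-J^*e^{-ik\cdot n}J+H_k$, where $H_k$ has kernel $\bar a\int e^{ik\cdot n}(v-w|n)_+dn$ with respect to $M(w)dw$. Recall that the Fourier transform of an integrable density on $\mathbf S^2$ tends to $0$ at infinity. In particular $H_k$ is continuous in $k$ and tends to $0$ at infinity in Hilbert--Schmidt norm.

If \eqref{Coer} fails, there are admissible $k_j,g_j$ with $\la\nu|g_j|^2\ra=1$ and $\Re\la\bar g_jL_{k_j}g_j\ra\to0$. We may assume that $g_j\rightharpoonup g$ in $L^2_+$ and $k_j\to k\in\R^3\cup\{\infty\}$. Then $Kg_j\to Kg$ and $Jg_j\to Jg$ strongly. Passing to the limit gives
\[
0=\big(1-\la\nu|g|^2\ra\big)+\Re\la\bar gL_kg\ra\,.
\]
Both terms are nonnegative, so both vanish. This contradicts Step 1.

\smallskip\noindent
\underline{Step 3.} As in Lemma \ref{L-Bilin}, $\partial^\beta B_ku-(iv\cdot k+L_k)\partial^\beta u$ is bounded in $L^2_-$ by $C(1+|k|)\sum_{|\beta'|<|\beta|}|\partial^{\beta'}u|_+$. Integrating by parts, the projection of $\partial^\beta u$ on the collision invariants is bounded by $C|u|_0$. Apply \eqref{Coer} to the remaining part of $\partial^\beta u$, and Young's inequality to the other terms. This gives \eqref{Gard}, after decreasing $c_0$.
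\end{proof}

Since $\Lambda$ is bounded, \eqref{Gard} also holds with $A_k$ in place of $B_k$.

\subsection{Positivity}

\begin{lemma}\label{L-Pos}
There is $\delta_1>0$ with the following property. Let $h\in C^1(\R_+;X_0^4)$ be a real solution of \eqref{Eqh} with $\|h(t)\|_0+\|\nabla V(t)\|_{L^\infty}\le\delta_1$ for all $t$. If $1+h(0)\ge0$, or if $h$ is stationary or a traveling wave, then $1+h\ge0$.
\end{lemma}

\begin{proof}
Let $u:=\max(-1-h,0)$. For small $\delta_1$ we have $a\le2\bar a$ and $\Gamma_a^-(1,1+h)+\frac12v\cdot\nabla V\ge\frac12\nu$. Multiplying \eqref{Eqh} by $-uM$ and integrating gives
\[
\tfrac12\frac d{dt}\fint|u|_0^2dx+\tfrac12\fint\la\nu u^2\ra dx\le2\fint\big\la u\,\Gamma^+_{\bar a}(1+|h|,u)+u\,\Gamma_{\bar a}^+(u,1+|h|)\big\ra dx\,.
\]
By \eqref{Trilin}, the terms containing $|h|$ are at most $C\delta_1\fint|u|_+^2dx$. Next $\Gamma^+_{\bar a}(u,1)=Ku$. By \eqref{Factor} and the Cauchy--Schwarz inequality in $x$,
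\[
\fint\la u\,\Gamma_{\bar a}^+(1,u)\ra dx=\fint\!\!\iint Ju(x,n,\sigma)Ju(x-n,n,\sigma)\,dn\,d\varpi\,dx\le\fint\la uKu\ra dx\,.
\]
For each $x$, the function $u$ vanishes outside $\{h<-1\}$, a set of Gaussian measure at most $C\delta_1^2$. Since $K$ is compact, the norm of $\mathbf 1_EK$ tends to $0$ with the Gaussian measure of $E$. Thus, for small $\delta_1$,
\[
\frac d{dt}\fint|u|_0^2dx+\tfrac12\fint\la\nu u^2\ra dx\le0\,.
\]
By assumption, $\fint|u|_0^2dx$ either vanishes at $t=0$ or is constant. Hence $u=0$.
\end{proof}

\section{Proofs of Theorems \ref{T-Cycle} and \ref{T-Pointwise}}\label{sec:ProofCycle}

\subsection{Proof of Theorem \ref{T-Cycle}}

As in a Carnot cycle, we move the density slowly around a closed path. Take $s=p+10$. We work with real functions satisfying $h(-x,-v)=h(x,v)$; this symmetry is preserved by \eqref{Eqh} when $V$ is even. For $d\ge2$, let $\mathsf P_d$ be the orthogonal projection on the Fourier modes of index at most $d$ and the Hermite polynomials of degree at most $d$.

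\smallskip\noindent
\underline{Step 1: an adapted norm.} Following the method of \cite{Kawashima,Guo}, we construct an equivalent inner product $(\cdot,\cdot)_*$ on $X_0$, for which the $\mathsf P_d$ are orthogonal, such that
\begin{equation}\label{Hypo}
\begin{gathered}
(Ah,h)_*\ge c_1\|h\|_+^2\,,\qquad|(S,h)_*|\le C\|S\|_-\|h\|_+\,,\\
|(E(x)(\partial_{v_1}-v_1)h,h)_*|\le C\|E\|_{C^s}\|h\|_+^2
\end{gathered}
\end{equation}
whenever $h=\mathsf P_dh$ and $\Pi h=0$. The constants $c_1,C>0$ are independent of $d$.

For a mode $k\ne0$, write $h_k=r+g$ and $j:=\la v_1g\ra$, and set
\[
Q_k(h_k):=|g|_0^2+\Lambda(|k|)|r|^2+\eta_0\Re(ir\bar j/k)\,.
\]
Set also $Q_0(h_0):=|h_0|_0^2$. By assumption $\Lambda$ is bounded below by a positive constant on the nonzero modes. Along $\dot h_k=-A_kh_k$ we have $\dot r=-ikj$ and $\frac d{dt}j=-ik\Lambda r-\la v_1B_kg\ra$. Hence
\[
\frac d{dt}Q_k\le-2\Re\la\bar gL_kg\ra+\eta_0\big(|j|^2-\Lambda|r|^2+C|r||g|_+\big)\,.
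\]
For small $\eta_0>0$, the form $Q_k$ is equivalent to $|h_k|_0^2$, and \eqref{Coer} bounds the right-hand side by $-|h_k|_+^2/C$, uniformly in $k$. The same is true for $k=0$ because $\Pi h=0$. Define
\[
(h,h)_*:=\sum_k(1+k^2)^sQ_k(h_k)+\sum_{\beta\ne0,\ \alpha+|\beta|\le s}\eta_1^{|\beta|}\fint|\partial_x^\alpha\partial_v^\beta h|_0^2dx\,.
\]
For small $\eta_1>0$, the error terms in \eqref{Gard} at order $|\beta|$ are absorbed by the dissipation at lower orders. This proves the first inequality in \eqref{Hypo}.

The form $(h,h)_*$ is a linear combination of the $\fint|\partial_x^\alpha\partial_v^\beta h|_0^2dx$, plus a bounded translation invariant form in $(\la h\ra,\la v_1h\ra)\in H^s\times H^s$. This gives the second inequality and the orthogonality of $\mathsf P_d$. For the third, the terms with $s+1$ derivatives are handled by the identity $\la u(\partial_{v_1}-v_1)u\ra=-\frac12\la v_1u^2\ra$. The commutators contain at most $s$ derivatives of $h$ and one factor $v_1$. The moments of $(\partial_{v_1}-v_1)h$ against $1$ and $v_1$ are $0$ and $-\la h\ra$.

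\smallskip\noindent
\underline{Step 2: the cycle.} For even functions $r_1,r_2$ with mean zero, let $W(r_1,r_2)$ be the integral of the $1$-form $\tilde r\mapsto\fint\mu[r]\tilde r\,dx$ along the triangle $0\to r_1\to r_2\to0$. If $W$ vanished near $0$ in $H^{s+2}$, then $\Psi[r]:=\int_0^1\fint\mu[\tau r]r\,dxd\tau$ would be a primitive, and $\chi$ would be variational. So for every small $\eps>0$ there are $r_1,r_2$ of norm less than $\eps$ in $H^{s+2}$ with $W\neq0$. By continuity we take them to be trigonometric polynomials. Exchanging them if necessary,
\[
-C\eps^2\le W<0\,.
\]
Given $N\ge1$ and $\sigma>0$, let $r(t)$ run smoothly $N$ times around this triangle, each turn taking the time $1/\sigma$ and pausing at the vertices. Let $r(t)=0$ for $t\ge T:=N/\sigma$. Then $\|\partial_tr\|_{H^{s+2}}\le C\eps\sigma$. Constants below do not depend on $\eps$, $N$ or $\sigma$.

We seek a solution of the form
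\[
f=\rb(1+r(t))M_{\theta(t)}+\rb Mh\,,\qquad V=-\theta(t)\mu[r(t)]\,.
\]
Set $b:=(1+r)M_\theta/M-1$. For $\theta$ near $1$ we have $\|b\|_+\le C(\eps+|\ln\theta|)$ and $\|\partial_\theta b\|_+\le C$. By \eqref{StMaxw}, for frozen $r$ and $\theta$, the function $b$ is a stationary solution of \eqref{Eqh}. Hence $f$ solves \eqref{Ensk} if and only if
\begin{equation}\label{Rem}
\partial_th+Ah=R(b)-R(b+h)-\theta F[r](\partial_{v_1}-v_1)h-\partial_tr\,\frac{M_\theta}M-\dot\theta\,\partial_\theta b\,.
\end{equation}
We couple this equation with
\begin{equation}\label{Temp}
\tfrac32\dot\theta=\theta\fint F[r]\la v_1h\ra dx\,,\qquad\theta(0)=1\,,\qquad h(0)=0\,.
\end{equation}
Then $\Pi$ annihilates the right-hand side of \eqref{Rem}. For the mass, this follows from \eqref{Cons} and $\fint r\,dx=0$. For the momentum, it follows from the symmetry. For the energy, the third and last terms cancel by \eqref{Temp}. Hence $\Pi h=0$ at all times. Moreover, integrating \eqref{Rem} against $Mdv$ gives
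\begin{equation}\label{Cont}
\partial_t(r+\la h\ra)+\partial_x\la v_1h\ra=0\,.
\end{equation}

\noindent
\underline{Step 3: estimates.} Consider the Galerkin system of ordinary differential equations, in which $h=\mathsf P_dh$ and $\mathsf P_d$ is applied to \eqref{Rem}. For large $d$ it also satisfies $\Pi h=0$ and \eqref{Cont}. By \eqref{Hypo}, \eqref{LipR} and $|\dot\theta|\le C\eps\|h\|_0$,
\[
\frac d{dt}(h,h)_*+2c_1\|h\|_+^2\le C\big(\eps+|\ln\theta|+\|h\|_0\big)\|h\|_+^2+C\|\partial_tr\|_{H^s}\|h\|_+\,.
\]
Fix a small $\delta_2>0$. As long as $\eps$, $|\ln\theta|$ and $\|h\|_0$ are at most $\delta_2$, we obtain
\begin{equation}\label{Decay}
\frac d{dt}(h,h)_*+\frac1C(h,h)_*\le C\sigma^2\mathbf 1_{t\le T}\,,\qquad\text{hence}\quad\|h\|_0\le C\sigma\,.
\end{equation}
Since $F=\partial_x\mu$, equations \eqref{Temp} and \eqref{Cont} give $\frac32\frac d{dt}\ln\theta=\fint\mu[r]\,\partial_t(r+\la h\ra)dx$. We integrate the term containing $h$ by parts in time and use \eqref{Decay}:
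\begin{equation}\label{Adiab}
\tfrac32\ln\theta(t)=\int_0^t\!\!\fint\mu[r]\,\partial_tr\,dxdt'+O(N\sigma)\,.
\end{equation}
Each complete turn contributes $W$ to the integral, and an incomplete turn contributes $O(\eps^2)$.

Take $\eps$ small, then $N$ such that $-\delta_2\le NW\le-\delta_2/2$, and finally $\sigma$ small. By \eqref{Decay} and \eqref{Adiab}, $\|h\|_0$ and $|\ln\theta|$ stay below $\frac34\delta_2$. So the Galerkin solution is global, and these bounds hold at all times. For $t\ge T$, the temperature is a constant $\theta\le\theta_*:=e^{-\delta_2/4}$, and $\|h\|_0$ decays exponentially.

\smallskip\noindent
\underline{Step 4: conclusion.} The approximations are bounded in $X_0^s$. By \eqref{Embed}, their time derivatives are bounded in $X_0^{s-3}$. By Ascoli's theorem, a subsequence of $(h,\theta)$ converges in $X_0^{s-1}\times\R$ as $d\to\infty$, locally uniformly in time. By \eqref{Embed} and \eqref{LipR} at order $s-2$, the limit solves \eqref{Rem}--\eqref{Temp}, and $h\in C^1(\R_+;X_0^{s-4})$. It satisfies the bounds of Step 3.

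If $\delta_2$ was chosen small enough, Lemma \ref{L-Pos} applies to $b+h$, so that $f\ge0$. By \eqref{Embed}, $f$ is a classical solution and converges exponentially to $\rb M_\theta$ in the norm \eqref{Norm}. Finally, $V$ and $\rho-\rb$ are $O(\eps+\sigma)$ in $C^p$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T-Pointwise}}

Let $\kappa=2\pi/\ell$ and $r=\sum_{j=1}^3a_j\cos j\kappa x$, and regard $\psi$ and $\mathcal N$ as scalars. By \eqref{Taylor},
\[
\begin{aligned}
\fint\mu[r]\cos3\kappa x\,dx&=\tfrac12\Lambda(3\kappa)a_3+\frac{\mathcal N(\kappa,2\kappa)}{12\kappa}a_1a_2+O(|a|^3)\,,\\
\fint\mu[r]\cos2\kappa x\,dx&=\tfrac12\Lambda(2\kappa)a_2+\frac{\mathcal N(\kappa,\kappa)}{16\kappa}a_1^2+\frac{\mathcal N(3\kappa,-\kappa)}{8\kappa}a_1a_3+O(|a|^3)\,.
\end{aligned}
\]
If $\chi$ is variational, these smooth functions are $\partial_{a_3}\Psi$ and $\partial_{a_2}\Psi$. Equality of the mixed derivatives then forces
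\[
\Delta(\kappa):=2\mathcal N(\kappa,2\kappa)-3\mathcal N(3\kappa,-\kappa)=0\,.
\]
By \eqref{DefN},
\[
\begin{aligned}
\Delta(\kappa)={}&(2Z_{33}-3Z_{13})\psi(3\kappa)-Z_{23}\psi(\tfrac52\kappa)+(2Z_{13}+2Z_{23}-3Z_{33})\psi(2\kappa)\\
&+(2Z_{22}-3Z_{12})\psi(\tfrac32\kappa)+(5Z_{13}+2Z_{12}-3Z_{22})\psi(\kappa)\\
&+(5Z_{12}-3Z_{23})\psi(\tfrac12\kappa)\,.
\end{aligned}
\]
All the odd Taylor coefficients of the entire function $\psi$ are nonzero. Its six dilates above are therefore linearly independent, by Vandermonde's determinant. So $\Delta\equiv0$ implies successively that $Z_{23}$, $Z_{12}$, $Z_{22}$, $Z_{13}$ and $Z_{33}$ vanish.

For Enskog's factor this is excluded, since $Z_{23}=4\pi\rb^2Y'(\rb)$. For a pointwise factor, $\partial_3Z+\frac12\partial_2Z=4\pi(Y+\frac12\rho Y')$ on the diagonal. Differentiating along the diagonal,
\[
Z_{13}+Z_{23}+Z_{33}+\tfrac12(Z_{12}+Z_{22}+Z_{23})=2\pi\rb^2\big(3Y'(\rb)+\rb Y''(\rb)\big)\ne0\,.
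\]
In both cases $\Delta$ is a nonzero entire function. Its positive zeros are countable and stay away from $0$, which proves the first assertion. Finally, $\Lambda(j\kappa)>0$ for all $j\ge1$ if $\kappa$ is large, and $\Lambda>0$ everywhere if $\rb$ is small. \hfill$\Box$

\section{Proofs of Theorems \ref{T-Steady} and \ref{T-Periodic}}\label{sec:ProofIsol}

Here $V=0$, $\chi$ is Enskog's factor, and $s=10$. The function $\Lambda$ is analytic and tends to $1$, so it has finitely many real zeros. They give stationary solutions of the linearized equation, like the frozen waves of \cite{BB19}. We bifurcate from two or three of these at once.

We shall use the Poincar\'e--Miranda theorem: a continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for each $j$, its $j$th component is positive on one of the two faces normal to the $j$th axis and negative on the other.

\subsection{Reduction to Finitely Many Equations}

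Let $k_1,k_2$ be independent vectors of $\R^2\times\{0\}$. We use $y=(k_1\cdot x,k_2\cdot x)\in(\R/2\pi\Z)^2$ as space variable, so that the spaces $X_\iota$ do not depend on $k_1,k_2$. The mode $e^{im\cdot y}$ has wave vector $k(m):=m_1k_1+m_2k_2$.

Fix a finite set $\mathcal C=-\mathcal C\subset\Z^2\setminus\{0\}$. Let $(k_1,k_2)$ range over a compact set of independent pairs such that
\begin{equation}\label{NonRes}
\Lambda(|k(m)|)\ne0\qquad\text{for all }m\notin\mathcal C\cup\{0\}\,.
\end{equation}
Since $\Lambda\to1$, this is an open condition, and these numbers are uniformly bounded away from $0$. The constants of section \ref{sec:Tools} are uniform as well. Let $c\in\R^2\times\{0\}$ and $z=(z_m)_{m\in\mathcal C}$, with $z_{-m}=\bar z_m$, also range over compact sets. Put $z_m:=0$ for $m\notin\mathcal C$, and
\[
\zeta:=\sum_mz_me^{im\cdot y}\,,\qquad\Phi:=F_2[\zeta]+\zeta\nabla\Lambda\zeta\,,\qquad S_m:=i(c\cdot k(m))z_m-v\cdot\Phi_m\,.
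\]

\begin{proposition}\label{P-LS}
For $k\ne0$, the operator $B_k:L^2_+\to L^2_-$ is invertible, and $\gamma(k):=\la B_k^{-1}1\ra$ is positive and continuous. For small $\eps>0$ there are a real $h\in X_+$ and numbers $\lambda_m=\overline{\lambda_{-m}}$, continuous in $(k_1,k_2,c,z)$, such that
\begin{equation}\label{Forced}
\mathcal E(h)-\eps c\cdot\nabla_xh=\eps\,v\cdot\nabla_x\sum_{m\in\mathcal C}\lambda_me^{im\cdot y}\,,
\end{equation}
with $\Pi h=0$, with $\la h_m\ra=\eps z_m$ for $m\in\mathcal C$, and with $\|h-\eps\zeta\|_+=O(\eps^2)$. For $m\in\mathcal C$ and $k=k(m)$,
\begin{equation}\label{Mult}
\lambda_m=\Lambda(|k|)z_m+\eps\Big(\frac{k\cdot\Phi_m}{i|k|^2}-i\gamma(k)(c\cdot k)z_m\Big)+O(\eps^2)\,.
\end{equation}
For each fixed $m\ne0$, up to an additive constant,
\begin{equation}\label{Second}
h_m=\eps^2B_{k(m)}^{-1}S_m+O(\eps^3)\quad\text{in }L^2_+\,.
\end{equation}
These estimates are uniform in the parameters. If $c=0$ and the $z_m$ are real, then the $\lambda_m$ are real.
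\end{proposition}

\begin{proof}
\underline{Step 1.} Write $h=\eps\zeta+u$ and $\eps\sum\lambda_me^{im\cdot y}=\eps\Lambda\zeta-\phi$. Then \eqref{Forced} reads
\begin{equation}\label{LinPb}
(A-\eps c\cdot\nabla_x)u+v\cdot\nabla_x\phi=U\,,
\end{equation}
with $U=\eps^2c\cdot\nabla_x\zeta-R(\eps\zeta+u)$. The constraints are $\Pi u=0$, $\la u_m\ra=0$ for $m\in\mathcal C$, and $\phi_m=0$ for $m\notin\mathcal C$.

We first solve \eqref{LinPb} for a given $U\in X_-$ with $\Pi U=0$. Let $m\ne0$, $k=k(m)$ and $u_m=r+g$ with $\la g\ra=0$. Set $q:=\Lambda(|k|)r+\phi_m$. Thus $r=0$ if $m\in\mathcal C$, and $r=q/\Lambda(|k|)$ otherwise. The equation for the unknown $g+q$ is
\begin{equation}\label{Mode}
B_k(g+q)-i\eps(c\cdot k)(g+r)=U_m\,.
\end{equation}
Test it with $g+q$ and take the real part. Since $r\bar q$ is real, \eqref{Coer} gives $c_0|g|_+^2\le|U_m|_-|g+q|_+$. Testing with $v\cdot k/|k|^2$ gives $|q|\le C(|g|_++|U_m|_-)$. Hence $|g+q|_+\le C|U_m|_-$. For $m=0$, the bound $|u_0|_+\le C|U_0|_-$ follows directly from \eqref{Coer}. By \eqref{Gard} and induction on $|\beta|$,
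\[
|\partial_v^\beta u_m|_+\le C\sum_{|\beta'|\le|\beta|}(1+|k|)^{|\beta|-|\beta'|}|\partial_v^{\beta'}U_m|_-\,.
\]
These estimates also hold for the Galerkin systems on polynomials of degree at most $d$, because $(\partial^\beta)^*\partial^\beta$ preserves that space. This gives existence, by weak compactness, and the first estimate gives uniqueness. With $c=0$, the same argument shows that $B_k$ is invertible.

Summing in $m$, we get $\|u\|_++\sum|\phi_m|\le C\|U\|_-$. The solution operator is norm continuous in the parameters on each mode. Being uniformly bounded, it is strongly continuous.

\smallskip\noindent
\underline{Step 2.} By \eqref{LipR} and \eqref{Cons}, the nonlinear problem is a contraction on a ball $\|u\|_+\le C\eps^2$, uniformly in the parameters. For fixed $u$, the term $R(\eps\zeta+u)$ is continuous in the parameters, since $k_1,k_2$ enter it only through translations in $y$. Hence the fixed point is continuous in the parameters. If $c=0$ and $\zeta$ is even, the problem is invariant under $(x,v)\mapsto(-x,-v)$. By uniqueness $\phi$ is then even, so the $\lambda_m$ are real.

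\smallskip\noindent
\underline{Step 3.} By \eqref{LipR}, \eqref{DefR} and \eqref{Taylor}, $R(\eps\zeta+u)=\eps^2v\cdot\Phi+O(\eps^3)$. So \eqref{Mode} gives $g+q=\eps^2B_k^{-1}S_m+O(\eps^3)$, which is \eqref{Second}. For $m\in\mathcal C$ we deduce that $\phi_m=\eps^2\la B_k^{-1}S_m\ra+O(\eps^3)$. Now $B_k1=iv\cdot k$, and $\la B_k^{-1}(v\cdot e)\ra=0$ for $e\perp k$ by reflection symmetry. This proves \eqref{Mult}.

Finally, if $S$ is not a multiple of $v\cdot k$, then $B_k^{-1}S$ is not constant, and \eqref{Coer} gives
\begin{equation}\label{Accr}
\Re\la\bar S\,B_k^{-1}S\ra>0\,.
\end{equation}
In particular $\Re\gamma(k)>0$. Since $B_k$ commutes with $u(v)\mapsto\bar u(-v)$, the number $\gamma(k)$ is real.
\end{proof}

If all the $\lambda_m$ vanish, then
\begin{equation}\label{Sol}
f_\eps(t,x,v):=\rb M(v)\big(1+h(x-\eps ct,v)\big)
\end{equation}
solves \eqref{Ensk}. By \eqref{Embed} and Lemma \ref{L-Pos}, it is a classical solution. It has mean density $\rb$ and zero total momentum, because $\Pi h=0$.

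\begin{lemma}\label{L-NonMaxw}
Suppose that, for some fixed $m\ne0$, the polynomial $S_m$ stays at a positive distance from the multiples of $v\cdot k(m)$ as $\eps\to0$. Then $f_\eps$ is not a local Maxwellian for small $\eps$.
\end{lemma}

\begin{proof}
Suppose the contrary along a sequence $\eps\to0$, on which we may assume that the parameters converge. Since $h-\la h\ra=O(\eps^2)$, the bulk velocity of $f_\eps$ is $O(\eps^2)$ and its temperature is $1+O(\eps^2)$. By Taylor's formula, $h_m$ is then within $O(\eps^4)$ of the collision invariants in $L^2_0$. By \eqref{Second}, in the limit $u:=B_k^{-1}S_m$ is a collision invariant, and by assumption it is not constant.

Let $P$ be the leading homogeneous part of $u$, of degree $d\in\{1,2\}$. Using $u(v')-u(v)=u(w)-u(w')$, we find for $e\in\mathbf S^2$ that
\[
\lim_{\tau\to\infty}\frac{B_ku(\tau e)}{\tau^{d+1}}=i(k\cdot e)P(e)+\bar a\int(1-e^{-ik\cdot n})P(n)(e\cdot n)_+^{d+1}dn\,.
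\]
This limit is zero, because $B_ku=S_m$ has degree at most $1$. On the sphere $P$ is constant or linear, so $\int\bar P(e)(e\cdot n)_+^{d+1}de$ is a positive multiple of $\bar P(n)$. Multiply the identity by $\bar P(e)$, integrate in $e$ and take the real part. We get $\int(1-\cos k\cdot n)|P(n)|^2dn=0$, a contradiction.
\end{proof}

\subsection{Stationary Flows: Proof of Theorem \ref{T-Steady}}\mbox{}

\noindent
\underline{Step 1: the wave numbers.} Both $\varphi(\xi)$ and $\varphi(\xi/2)$ are positive for $0\le\xi\le\frac54\pi$, for $\xi=\frac52\pi$, and for $\xi=5\pi,9\pi,13\pi,\dots$. Since $Y_0,Y_1>0$, the function $\Lambda$ is positive at all these points. As $\min\Lambda<0$, it changes sign at least twice. Let $\kappa_1<\kappa_2$ be its last two changes of sign. The interval $[\kappa_1,\kappa_2]$ contains none of the points just listed, so $\kappa_2<2\kappa_1$.

We claim that, except for countably many $\rb$,
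\begin{equation}\label{Harm}
\Lambda(l\kappa_j)\ne0\qquad\text{for }j=1,2\text{ and all integers }l\ge2\,.
\end{equation}
Since $\Lambda\ge0$ beyond $\kappa_2$, a zero at $l\kappa_j$ would be a multiple zero. Set $\Xi(\xi):=(1,\varphi(\xi),\varphi(\xi/2))$. The vector $(1,Y_0,Y_1/2)$ would then be orthogonal to $\Xi(\kappa)$, $\Xi(l\kappa)$ and $\Xi'(l\kappa)$, with $\kappa=\kappa_j$. The determinant of these three vectors is analytic in $\kappa$. Since $\varphi(\xi)=\frac13-\frac{\xi^2}{30}+\frac{\xi^4}{840}-\cdots$, it is equivalent to a nonzero multiple of $l(l^2-1)^2\kappa^5$ as $\kappa\to0$. So only countably many pairs $(l,\kappa)$ can occur.

Next, $\Xi'$ has no positive zero. Indeed, for $\xi>0$, $\varphi'(\xi)=0$ if and only if $e^{i\xi}(3-\xi^2-3i\xi)$ is real. If $\varphi'(\xi)=\varphi'(2\xi)=0$, then $(3-\xi^2-3i\xi)^2(3-4\xi^2+6i\xi)$ is real, whereas its imaginary part is $-18\xi^5$. Therefore $\Xi(\kappa)$ and $\Xi'(l\kappa)$ are independent. So the pair $(l,\kappa)$ determines $Y_0$, which is a strictly increasing function of $\rb$. This proves the claim.

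\smallskip\noindent
\underline{Step 2: the angle.} Assume \eqref{Harm} and let $\mathcal C=\{\pm(1,0),\pm(0,1)\}$. Take $|k_j|=\kappa_j$, with an angle $\alpha\in[\frac\pi3,\frac{2\pi}3]$ between $k_1$ and $k_2$. Only finitely many $m$ can violate \eqref{NonRes}. By \eqref{Harm} they satisfy $m_1m_2\ne0$, so that $|k(m)|$ is strictly monotone in $\alpha$. Hence \eqref{NonRes} holds for all but finitely many $\alpha$. By \eqref{DefN} and \eqref{MidCoef},
\begin{equation}\label{Curl}
\mathcal N(k_1,k_2)\times(k_1+k_2)=\tfrac12Y_1\big(\varphi(|k_1+\tfrac12k_2|)-\varphi(|\tfrac12k_1+k_2|)\big)\,k_1\times k_2\,.
\end{equation}
As functions of $\tau=k_1\cdot k_2$, the two values of $\varphi$ are translates of the entire function $\varphi(\sqrt\tau)$ by the distinct amounts $\kappa_1^2+\frac14\kappa_2^2$ and $\frac14\kappa_1^2+\kappa_2^2$. That function is not periodic, since it is nonzero and tends to $0$ at $+\infty$. So we can fix $\alpha$ such that \eqref{NonRes} holds and \eqref{Curl} is nonzero.

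\smallskip\noindent
\underline{Step 3: conclusion.} Let $|k_j|$ vary in a closed interval around $\kappa_j$, so small that both properties persist and $\Lambda$ has opposite signs at its ends. Apply Proposition \ref{P-LS} with $c=0$ and $z_m=1$ for $m\in\mathcal C$. The numbers $\lambda_{(1,0)}$ and $\lambda_{(0,1)}$ are real, and equal to $\Lambda(|k_1|)+O(\eps)$ and $\Lambda(|k_2|)+O(\eps)$. For small $\eps$, the Poincar\'e--Miranda theorem provides lengths at which both vanish. Then \eqref{Sol} is a stationary solution.

At these lengths $\Lambda(|k_j|)=O(\eps)$. So for $m=(1,1)$ we have $\Phi_m=i\mathcal N(k_1,k_2)+O(\eps)$. Let $e\in\R^2\times\{0\}$ be a unit vector orthogonal to $k=k_1+k_2$. By \eqref{Curl}, $e\cdot\Phi_m$ stays away from $0$, and Lemma \ref{L-NonMaxw} applies. Moreover, by \eqref{Second} and \eqref{Accr},
\[
e\cdot\la vh_m\ra=-\eps^2(e\cdot\Phi_m)\big\la(v\cdot e)B_k^{-1}(v\cdot e)\big\ra+O(\eps^3)\ne0\,.
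\]
Thus the momentum density has a nonzero curl. \hfill$\Box$

\subsection{Undamped Waves: Proof of Theorem \ref{T-Periodic}}

We now use three wave vectors $k_1$, $k_2$ and $k_3:=-k_1-k_2$, so that $\mathcal C=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. For $\{i,j,l\}=\{1,2,3\}$, set
\begin{equation}\label{DefT}
T_j:=\frac{k_j\cdot\mathcal N(-k_i,-k_l)}{|k_j|^2}=-1+\tfrac12Y_2\varphi(\tfrac12|k_j|)+\frac{Y_1}{|k_j|^2}\sum_{i\ne j}k_j\cdot\psi\big(\tfrac{k_j-k_i}2\big)\,.
\end{equation}
It is known in the theory of pattern formation that resonant modes drift when their coupling coefficients have opposite signs \cite{AGH,PJ}. The main point is to find such a triangle for Enskog's equation.

\begin{lemma}\label{L-Triad}
Under the assumptions of Theorem \ref{T-Periodic}, for all but countably many $\rb$ near $\rho_*$, there are independent vectors $k_1,k_2$ such that $|k_1|,|k_2|,|k_3|$ are simple zeros of $\Lambda$, condition \eqref{NonRes} holds, $T_1<0<T_2$, and $T_3\ne0$.
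\end{lemma}

\begin{proof}
By \eqref{Pole}, as $\rb\to\rho_*$, we have $Y_0\to\infty$ and $Y_1/Y_0\to\infty$, while $\mathcal R:=Y_0Y_2/Y_1^2$ stays bounded.

\smallskip\noindent
\underline{Step 1: the shape.} For a large integer $q$, consider the nondegenerate triangle with odd sides
\[
P_1=q^2+q+1\,,\qquad P_2=q^2-q+1\,,\qquad P_3=2q^2+1\,.
\]
Set $D_{ij}:=2P_i^2+2P_j^2-P_l^2$ and $\Sigma_j:=\sum_{i\ne j}(P_j^2-P_i^2)/D_{ij}$. Clearly $\Sigma_3>0$. Moreover
\[
\frac{P_1^2-P_2^2}{D_{12}}=\frac{4q(q^2+1)}{8q^2+3}\ge\frac q2\,,
\]
while $(P_3^2-P_j^2)/D_{j3}\to\frac13$ as $q\to\infty$ for $j=1,2$. Fix $q$ so large that $\Sigma_1$ and $-\Sigma_2$ exceed $4+\limsup|\mathcal R|$.

Each $D_{ij}$ is congruent to $3$ modulo $8$, and so is not a square. Taking traces, an integer combination of the $\sqrt{D_{ij}}$ is rational only if it is zero. By Kronecker's approximation theorem, there is a sequence of odd integers $N\to\infty$ along which the three numbers $\frac14N\sqrt{D_{ij}}$ tend to $0$ modulo $1$. Below, $N$ is a large term of this sequence, and constants do not depend on it.

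\smallskip\noindent
\underline{Step 2: the zeros.} By \eqref{MidCoef},
\[
\frac{\xi^2\Lambda(\xi)}{2Y_1}=-\cos\tfrac\xi2+E(\xi)\,,\qquad E(\xi):=\frac{\xi^2}{2Y_1}+\frac{Y_0}{2Y_1}\Big(\frac{\sin\xi}\xi-\cos\xi\Big)+\frac2\xi\sin\tfrac\xi2\,.
\]
Suppose that $\xi\ge100$ and $Y_1\ge100Y_0$. If $\xi^2\le Y_1/10$, then $|E|,|E'|\le\frac1{10}$. If $\xi^2\ge4Y_1$, then $\Lambda(\xi)>0$.

Let $\rho_N$ be the largest density at which $Y_1=10(\pi P_3+1)^2N^2$; note that $\rho_N\to\rho_*$. For $\rb\in[\rho_N,\rho_*)$, the function $\Lambda$ has exactly one zero within distance $1$ of $\pi NP_j$. This zero is simple, and therefore analytic in $\rb$. We take these three zeros as the lengths $|k_j|$. For large $N$ they form a triangle whose shape is close to that of Step 1, and
\begin{equation}\label{LatLow}
|k(m)|\ge N|m|/C\qquad\text{for all }m\in\Z^2\text{ and }\rb\in[\rho_N,\rho_*)\,.
\end{equation}
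The positive zeros of $\varphi(\xi/2)$ are the solutions of $\tan\frac\xi2=\frac\xi2$. They can be labeled $\xi_l$, with $l\ge3$ odd, so that
\begin{equation}\label{Zeros}
\xi_l^2=\pi^2l^2-8+O(l^{-2})\,.
\end{equation}
As $\rb\to\rho_*$, we have $2\Lambda(\xi)/Y_1\to\varphi(\xi/2)$ uniformly, and so $|k_j|\to\xi_{NP_j}$.

\smallskip\noindent
\underline{Step 3: absence of resonances.} Let $m\notin\mathcal C\cup\{0\}$. We show that the analytic function $\rb\mapsto\Lambda(|k(m)|)$ is not identically zero. If $|m|$ exceeds a suitable constant, then $|k(m)|^2\ge4Y_1$ at $\rb=\rho_N$ by \eqref{LatLow}, so the function is positive there.

Consider one of the finitely many remaining $m$, and suppose that the function vanishes identically. Letting $\rb\to\rho_*$, we see that $|k(m)|$ tends to some $\xi_l$ with $l\ge N/C$. Now
\[
|k(m)|^2=m_1^2|k_1|^2+m_2^2|k_2|^2+m_1m_2\big(|k_3|^2-|k_1|^2-|k_2|^2\big)\,,
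\]
so that \eqref{Zeros} gives
\[
8(m_1^2-m_1m_2+m_2^2-1)\in\pi^2\Z+O(N^{-2})\,.
\]
The left-hand side is a nonzero integer, because $m\notin\mathcal C$. Since $\pi^2$ is irrational, this is impossible for large $N$. Hence \eqref{NonRes} holds for all but countably many $\rb\in(\rho_N,\rho_*)$.

\smallskip\noindent
\underline{Step 4: the signs.} Let $\rb\to\rho_*$ first, and then $N\to\infty$. Since $\Lambda(|k_j|)=0$ and $\cos|k_j|\to-1$,
\[
\frac{|k_j|^2}{Y_1}\Big(-1+\tfrac12Y_2\varphi(\tfrac12|k_j|)\Big)=-\frac{|k_j|^2}{Y_1}-\mathcal R|k_j|^2\Big(\frac1{Y_0}+\varphi(|k_j|)\Big)=-\mathcal R+o(1)\,.
\]
By \eqref{Zeros}, $\frac12|k_j-k_i|=\frac\pi2N\sqrt{D_{ij}}+o(1)$. Its cosine tends to $1$ by the choice of $N$. Therefore
\[
k_j\cdot\psi\big(\tfrac{k_j-k_i}2\big)=-\frac{2k_j\cdot(k_j-k_i)}{|k_j-k_i|^2}+o(1)=-1-\frac{P_j^2-P_i^2}{D_{ij}}+o(1)\,.
\]
Fix $N$ large. By \eqref{DefT}, for all $\rb$ close enough to $\rho_*$,
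\[
\Big|\,|k_j|^2T_j/Y_1+\mathcal R+2+\Sigma_j\Big|\le1\,,\qquad j=1,2,3\,.
\]
Thus $T_1<0<T_2$, and $T_3<0$ wherever $\mathcal R\ge0$. Since $Y'\to\infty$ and $\rho_*<\infty$, there are densities arbitrarily close to $\rho_*$ at which $Y''\ge0$. So the analytic function $T_3$ of $\rb$ is not identically zero, and it has at most countably many zeros.
\end{proof}

We can now prove Theorem \ref{T-Periodic}. Fix $\rb$ and a triangle as in Lemma \ref{L-Triad}. The $T_j$ are nonzero and not all of the same sign. So there are integers $\omega_j$ with
\[
\omega_1+\omega_2+\omega_3=0\,,\qquad\omega_jT_j<0\,.
\]
Let the three lengths $|k_j|$ vary in small closed intervals around the zeros of $\Lambda$, and define $c$ by $c\cdot k_j=\omega_j$. For $b_1,b_2,b_3>0$, take as amplitudes of the modes $k_1,k_2,k_3$
\[
z_1=\sqrt{b_2b_3}\,,\qquad z_2=\sqrt{b_1b_3}\,,\qquad z_3=i\sqrt{b_1b_2}\,.
\]
Then $\bar z_2\bar z_3=-ib_1z_1$, and similarly after permuting the indices.

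The only way to write $k_1$ as a sum of two vectors of $k(\mathcal C)$ is $k_1=-k_2-k_3$. So for this mode $k_1\cdot\Phi_m/(i|k_1|^2)=\tilde T_1\bar z_2\bar z_3$, where
\[
\tilde T_1:=T_1-k_1\cdot\big(\Lambda(|k_2|)k_2+\Lambda(|k_3|)k_3\big)/|k_1|^2\,.
\]
The same holds for the other two modes. If the intervals are small, \eqref{NonRes} persists and $\omega_j\tilde T_j<0$ throughout. Formula \eqref{Mult} becomes
\[
\lambda_j/z_j=\Lambda(|k_j|)-i\eps\big(\gamma(k_j)\omega_j+\tilde T_jb_j\big)+O(\eps^2)\,,\qquad j=1,2,3\,.
\]

Let each $b_j$ vary in $[1/b_*,b_*]$ with $b_*$ large, and then take $\eps$ small. The real part of $\lambda_j/z_j$ has opposite signs at the two extreme values of $|k_j|$. Its imaginary part has opposite signs at the two extreme values of $b_j$. By the Poincar\'e--Miranda theorem in these six variables, the three $\lambda_j$ vanish simultaneously at some point.

The corresponding solution \eqref{Sol} depends on $(t,x)$ only through $y-\eps t(\omega_1,\omega_2)$, so it is $2\pi/\eps$-periodic in time. The Fourier coefficient of its density at $k_1$ is $\rb\eps z_1e^{-i\eps\omega_1t}$, which is not constant. Finally, the constant term of $S_{(1,0)}$ is $i\omega_1z_1$, which stays away from $0$. By Lemma \ref{L-NonMaxw}, the solution is not a local Maxwellian. \hfill$\Box$

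\section{Conclusion}

Local conservation laws hold for all the delocalized collision integrals of \cite{CCG}, but the second law is a real restriction on the kernel. For plane symmetric densities near a stable uniform state, it requires the mean collisional force to derive from a free energy. A pointwise collision factor can meet this requirement at all densities only if the pressure stops at the second virial coefficient. Within the class considered here, a nonlocal dependence on the density, as in \cite{vBE,BB18,TT25}, is therefore necessary to combine an H Theorem with a realistic equation of state.

The violations found here come from density variations on a finite scale compared with the molecular diameter. They do not conflict with the entropy inequality of the limiting Euler or Navier--Stokes equations. We have not studied the stability of the solutions in Theorems \ref{T-Steady} and \ref{T-Periodic}, and our results leave open whether an isolated Enskog gas of low mean density always tends to equilibrium.

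\end{document}
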